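\documentclass[11pt,a4paper]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathcal{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\LL}{\mathcal{L}}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{problem}{Problem}

\title{The maximum number of non-overlapping lenses formed by pairwise crossing pseudocircles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ackerman, Dam\'asdi, Keszegh, Pinchasi and Raffay proved Gr\"unbaum's conjecture that a simple arrangement of $n>2$ pairwise crossing pseudocircles has at most $2n-2$ digons. We extend this bound from digons to all lenses: a set of pairwise non-overlapping lenses, each met by at most $k$ other pseudocircles, has at most $2n-2+O(n\log(k+1))$ members. The order of magnitude is best possible for every $k\le n-2$, even for circles. In particular, the maximum number of non-overlapping lenses is $\Theta(n\log n)$, whereas the best upper bound since 2004 was $O(n^{4/3})$. We also show that on every orientable surface of positive genus the number of digons can be $\Omega(n^{4/3})$.
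\end{abstract}

\section{Introduction}

A \emph{family of pairwise crossing pseudocircles} is a finite set $\F$ of simple closed curves in the plane, any two of which have exactly two common points and cross at both. The curves determine the vertices, edges and faces of the \emph{arrangement} $\A(\F)$, which is \emph{simple} if no three of them are concurrent. We add a point at infinity and so work on the sphere.

Two members of $\F$ cut the sphere into four regions, each bounded by one arc of either curve. We call all four regions \emph{lenses}, without distinguishing lenses from lunes. The \emph{depth} of a lens is the number of other members of $\F$ that meet it, and a lens of depth $0$ is a \emph{digon}. Two lenses \emph{overlap} if their boundaries share an edge of $\A(\F)$. Thus non-overlapping lenses may still intersect as regions. In a simple arrangement of more than two pseudocircles, distinct digons do not overlap.

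Gr\"unbaum~\cite{G72} conjectured the maximum number of digons in 1972. Agarwal et al.~\cite{ANPPSS04} proved a linear bound, and the conjecture was verified for several classes of arrangements~\cite{ANPPSS04,FRS23,circles} before it was settled in full.

\begin{theorem}[Ackerman, Dam\'asdi, Keszegh, Pinchasi and Raffay~\cite{ADKPR}]\label{thm:digons}
The number of digons in a simple arrangement of $n>2$ pairwise crossing pseudocircles is at most $2n-2$.
\end{theorem}

A characterization of the corresponding tangency graphs has since been announced by Dam\'asdi~\cite{D26}.

For most applications one has to count non-overlapping lenses of arbitrary depth. Tamaki and Tokuyama~\cite{TT98} showed that this number governs how many cuts are needed to turn the curves into \emph{pseudosegments}, that is, arcs that pairwise meet at most once. From their linear bound on digons, Agarwal et al.~\cite{ANPPSS04} deduced that pairwise crossing pseudocircles form $O(n^{4/3})$ non-overlapping lenses. This has remained the best bound; see the recent account of Chan and Zheng~\cite[Table~1]{CZ26}. If disjoint pairs are allowed, then the maximum lies between $\Omega(n^{4/3})$~\cite{TT98} and $O(n^{3/2})$~\cite{JJMT}, and for circles it is $O(n^{13/9+\varepsilon})$~\cite{CZ26}.

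We determine the order of magnitude for pairwise crossing pseudocircles at every depth. Logarithms are to base $2$.

\begin{theorem}\label{thm:main}
There is an absolute constant $C$ such that, in every simple arrangement of $n>2$ pairwise crossing pseudocircles, every set of pairwise non-overlapping lenses of depth at most $k$ has at most
\[
2n-2+Cn\log(k+1)
\]
members. For all $0\le k\le n-2$ there is a simple arrangement of $n$ pairwise crossing circles in which such a set has at least $\frac14 n\lfloor\log(k+2)\rfloor$ members.
\end{theorem}

For $k=0$ the upper bound is Theorem~\ref{thm:digons}, which we quote. The proof for $k\ge1$ does not use it.

Our proof starts with random sampling in the style of Clarkson and Shor~\cite{CS89}, as does the proof of the $O(n^{4/3})$ bound. A sample of density $1/w$ retains both curves of a lens with probability only $1/w^2$. We ask for just one of them, and let the other be replaced by any sampled curve that enters and leaves the lens through the first. For a suitable $w$ this succeeds with probability of order $1/w$. It then remains to show that only linearly many lenses succeed. We record how the sampled curves pass through such a lens by a version of the drawing rule of~\cite{ANPPSS04}, which also underlies~\cite{ADKPR}. The resulting graph need not be planar, but it behaves like a drawing in which no edge crosses many edges of one star. Such conditions are known to force sparsity in topological graphs~\cite{PPST05}. In our setting we give a direct counting argument.

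The standard reductions now give the following, with $n\log n$ where the bound of~\cite{ANPPSS04} gives $n^{4/3}$.

\begin{corollary}\label{cor:cut}
Every family of $n>2$ pairwise crossing pseudocircles, simple or not, can be cut into $O(n\log n)$ pseudosegments, and this is tight. It has $O(m^{2/3}n^{2/3}+m+n\log n)$ incidences with any $m$ points.
\end{corollary}

Problem~1 of~\cite{ADKPR} asks for the maximum number of digons on the closed orientable surface of genus $g$. Let $D_g(n)$ be this maximum over simple arrangements of $n$ simple closed curves, contractible or not, any two of which cross exactly twice and have no other common point. A digon is here a disk face bounded by two edges. We show that no near-linear bound survives the addition of a handle.

\begin{theorem}\label{thm:surface}
For every fixed $g\ge1$ we have $D_g(n)=\Omega(n^{4/3})$ and $D_g(n)=O(n^{3/2})$.
\end{theorem}

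\subsection{Outline}
Section~\ref{sec:tools} reduces the problem to graphs of functions and introduces the floor of a lens. Section~\ref{sec:proof} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:cut}. Theorem~\ref{thm:surface} is proved in Section~\ref{sec:surface}, and Section~\ref{sec:remarks} lists what remains open.

\section{Some terminology and tools}\label{sec:tools}

We use two facts from the reduction to star-shaped curves in~\cite{ANPPSS04}.

\begin{lemma}[Agarwal et al.~\cite{ANPPSS04}]\label{lem:star}
Let $\F$ be a simple family of pairwise crossing pseudocircles in the plane.
\begin{enumerate}
\item[(a)] There is a set of points, of size bounded by an absolute constant, such that each member of $\F$ surrounds at least one of them.
\item[(b)] If all members of $\F$ surround a common point, then $\A(\F)$ is combinatorially equivalent to an arrangement in which each ray from the origin meets each pseudocircle exactly once.
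\end{enumerate}
\end{lemma}

A \emph{system} is a finite set of continuous functions on $[0,1]$ such that any two graphs meet in exactly two points, both of which are crossings over $(0,1)$, and no point lies on three graphs. We identify a function with its graph, and write $\{u>v\}$ for $\{x:u(x)>v(x)\}$. Put $u\prec v$ if $u(0)<v(0)$. Then also $u(1)<v(1)$, and $\{u>v\}$ is a nonempty open interval.

For $a\prec b$, the \emph{lens} $\lambda=(a,b)$ of the system is the region between the two graphs over the interval $I_\lambda=\{a>b\}$. We call $a$ its \emph{base}. A set of such lenses is non-overlapping if any two that have a curve in common have disjoint intervals. The closures of these intervals are then disjoint as well, since no three graphs are concurrent.

\begin{theorem}\label{thm:system}
In a system of $n$ functions, every non-overlapping set of lenses of depth at most $k$ has at most $1680\,n(1+\log(k+1))$ members.
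\end{theorem}

This implies the upper bound of Theorem~\ref{thm:main} for $k\ge1$, as follows. Take the points of Lemma~\ref{lem:star}(a), moved slightly so that they lie on no curve. The \emph{type} of a pseudocircle is the nonempty set of these points that it surrounds. There are $O(1)$ types, so it suffices to consider the subfamily formed by one or two types.

If the types share a point, then Lemma~\ref{lem:star}(b) applies to this subfamily. Otherwise choose one point from each type. Every curve of the subfamily separates these two points, and Lemma~\ref{lem:star}(b) applies after an inversion sends one of them to infinity.

Now cut along a ray that avoids the vertices. In polar coordinates the curves form a system. The ray crosses at most $n$ edges, so it meets the boundaries of at most $n$ of our non-overlapping lenses. The others are lenses of the system, and their depth has not increased. Hence Theorem~\ref{thm:system} gives the bound $O(n\log(k+1))$ for $k\ge 1$.

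\medskip
From now on $\F$ is a system. A function \emph{alternates} if at some four points $x_1<x_2<x_3<x_4$ its values are nonzero and of alternating signs. Two functions are \emph{compatible} if their difference does not alternate. Any two members of $\F$ are compatible.

The \emph{floor} of a lens $\lambda=(a,b)$ is the function $\phi_\lambda=\min(a,b)$. It equals $b$ on $I_\lambda$ and $a$ elsewhere. Define
\[
T(\lambda)=\{u\in\F\setminus\{a\}: u\ge\min(a,b)\},\qquad
B(\lambda)=\{u\in\F\setminus\{b\}: u\le\max(a,b)\},
\]
where the inequalities are required on all of $[0,1]$. We have $b\in T(\lambda)$ and $a\in B(\lambda)$. Informally, the other members of $T(\lambda)$ dip into the lens from the top without passing through it, and the other members of $B(\lambda)$ do so from the bottom.

Every $u\in T(\lambda)$ crosses $a$, and wherever $u<a$ we have $b\le u<a$. Therefore
\begin{equation}\label{eq:top}
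a\prec u\quad\text{and}\quad\emptyset\ne\{u<a\}\subseteq I_\lambda\qquad\text{for all }u\in T(\lambda).
\end{equation}
In particular each member of $T(\lambda)\setminus\{b\}$ meets the lens, so $1\le|T(\lambda)|\le k+1$ if $\lambda$ has depth at most $k$.

\begin{prop}\label{prop:floor}
Let $\lambda=(a,b)$ be a lens and let $u\in\F\setminus\{a,b\}$.
\begin{enumerate}
\item[(a)] Suppose that $u-b$ has signs $-,+,-$ at points $s<x<t$, and that $u\le a$ on $[s,t]$. Then $u\in B(\lambda)$.
\item[(b)] If $u\notin B(\lambda)$, then $u$ is compatible with $\phi_\lambda$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Both crossings of $u$ and $b$ lie in $(s,t)$. So $u<b$ outside $[s,t]$, while $u\le a$ inside.

(b) First note that if $u-\phi_\lambda$ has signs $-,+,-$ at $s<x<t$, then $u>a$ somewhere in $(s,t)$. Otherwise $\phi_\lambda(x)<u(x)\le a(x)$ forces $\phi_\lambda(x)=b(x)$, and (a) gives $u\in B(\lambda)$.

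Suppose that $u-\phi_\lambda$ alternates at $x_1<x_2<x_3<x_4$. By left--right symmetry we may assume that the signs are $+,-,+,-$. Then $u<a$ at $x_2$ and at $x_4$, and $u>a$ somewhere between them. This accounts for both crossings of $u$ and $a$, so $u<a$ on $[0,x_2]$. Since $\phi_\lambda(0)=a(0)$, the signs of $u-\phi_\lambda$ at $0,x_1,x_2$ are $-,+,-$. Hence $u>a$ somewhere in $(0,x_2)$, a contradiction.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

We first prove Theorem~\ref{thm:system}. Let $\Lambda$ be a non-overlapping set of lenses of depth at most $k$. Negating all functions exchanges the roles of $T$ and $B$. Thus, after discarding at most half of the lenses, we may assume that
\[
|B(\lambda)|\le|T(\lambda)|\qquad\text{for all }\lambda\in\Lambda,
\]
and we must show that $|\Lambda|\le840\,n(1+\log(k+1))$.

\subsection{Selecting lenses by a random sample}

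For $\lambda\in\Lambda$ let
\[
X(\lambda)=\{a' : \text{there is }\lambda'=(a',b')\in\Lambda\text{ with }b'\in B(\lambda)\text{ and }I_{\lambda'}\supseteq I_\lambda\}.
\]
The lenses of $\Lambda$ that use a given curve $b'$ have disjoint intervals, so $|X(\lambda)|\le|B(\lambda)|$.

A set $R\subseteq\F$ \emph{selects} the lens $\lambda=(a,b)\in\Lambda$ if
\begin{enumerate}
\item[(i)] $a\in R$;
\item[(ii)] $R$ contains exactly one member $p$ of $T(\lambda)$, called the \emph{head} of $\lambda$; and
\item[(iii)] no curve of $R\setminus\{a,p\}$ belongs to $B(\lambda)\cup X(\lambda)$.
\end{enumerate}

\begin{prop}\label{prop:count}
Every set $R\subseteq\F$ selects at most $35|R|$ lenses.
\end{prop}

Let us see why this suffices. For a power of two $w\le k+1$, let $\Lambda_w$ consist of the lenses of $\Lambda$ with $w\le|T(\lambda)|<2w$. Put each curve into $R$ independently with probability $\rho=1/(12w)$.

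Fix $\lambda=(a,b)\in\Lambda_w$. The sets $\{a\}$, $T(\lambda)$ and $(B(\lambda)\cup X(\lambda))\setminus(T(\lambda)\cup\{a\})$ are disjoint, and the last two have at most $3|T(\lambda)|<6w$ elements together. So $\lambda$ is selected with probability at least
\[
\rho\cdot|T(\lambda)|\rho\cdot(1-\rho)^{6w}\ \ge\ \rho\cdot\frac1{12}\cdot\frac12 .
\]
Taking expectations in Proposition~\ref{prop:count} gives $|\Lambda_w|\rho/24\le35\rho n$, that is, $|\Lambda_w|\le840n$. There are at most $1+\log(k+1)$ values of $w$, and Theorem~\ref{thm:system} follows.

\subsection{Passing through a selected lens}

Fix $R$. Let $\lambda=(a,b)$ be a selected lens with head $p$. Then $\phi_\lambda\le p$, and we think of $\lambda$ as the strip between its floor and its head. A curve $u\in R\setminus\{a,p\}$ is not in $T(\lambda)$, so in particular $u\ne b$, and it is not in $B(\lambda)$. By Proposition~\ref{prop:floor}(b),
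\begin{equation}\label{eq:through}
\text{every }u\in R\setminus\{a,p\}\text{ is somewhere below }\phi_\lambda\text{ and is compatible with }\phi_\lambda.
\end{equation}
By~\eqref{eq:top} we have $a\prec p$, and selected lenses with a common base have different heads.

For $v\in R$ with $a\prec v\prec p$, put
\[
D_\lambda(v)=\{v<\phi_\lambda\},\qquad U_\lambda(v)=\{v>p\}.
\]
These sets are nonempty and disjoint, and $U_\lambda(v)$ is an interval. The set $D_\lambda(v)$ cannot have points on both sides of $U_\lambda(v)$: since $v(0)>\phi_\lambda(0)$, this would make $v-\phi_\lambda$ alternate. So we can define the \emph{sign}
\[
\sigma_\lambda(v)=\begin{cases}+1&\text{if }D_\lambda(v)\text{ is to the left of }U_\lambda(v),\\-1&\text{if }D_\lambda(v)\text{ is to the right of }U_\lambda(v).\end{cases}
\]
The sign says whether $v$ passes through the strip upwards or downwards. We also put $\sigma_\lambda(p)=0$.

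Let $\mu=(c,d)$ be another selected lens, with head $q$. We say that $\mu$ \emph{rises through} $\lambda$ if there are points $y<z$ with $q(y)<\phi_\lambda(y)$ and $p(z)<\phi_\mu(z)$. In full,
\begin{equation}\label{eq:rise}
\phi_\mu\le q<\phi_\lambda\le p\ \text{ at }y,\qquad
\phi_\lambda\le p<\phi_\mu\le q\ \text{ at }z.
\end{equation}
The lenses $\lambda$ and $\mu$ form a \emph{good pair} if their heads are different and their floors are compatible. We keep this notation in the next three propositions. The first is the reason for introducing $X$.

\begin{prop}\label{prop:good}
Fix a selected lens $\lambda$ and a curve $c\in R\setminus\{a,p\}$. Among the selected lenses $\mu$ with base $c$ and head $q\ne a$, all but at most five form a good pair with $\lambda$.
\end{prop}

\begin{proof}
The curve $c$ avoids the two corners of $\phi_\lambda$, so it crosses $\phi_\lambda$ at each common point. By~\eqref{eq:through} there are at most two such points. Mark their $x$-coordinates and the two endpoints of $I_\lambda$. The closed intervals $\overline{I_\mu}$ of the lenses with base $c$ are disjoint, so at most four of them contain a marked point. At most one of these lenses has head $p$. We show that every other $\mu=(c,d)$ under consideration has its floor compatible with $\phi_\lambda$.

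By~\eqref{eq:through}, it suffices to show that wherever $\phi_\lambda-\phi_\mu$ is nonzero, it has the sign of $\phi_\lambda-c$. This is clear outside $I_\mu$, where $\phi_\mu=c$. On $\overline{I_\mu}$ the floor $\phi_\lambda$ coincides with a single curve $u\in\{a,b\}$, which does not meet $c$ there. If $u>c$ on $\overline{I_\mu}$, then both differences are positive. If $u<c$ and $u\le d$ on $\overline{I_\mu}$, then again we are done.

In the remaining case $u<c$ on $\overline{I_\mu}$, and $u>d$ at some point of $I_\mu$. At the endpoints of $I_\mu$ we have $u<c=d$. Proposition~\ref{prop:floor}(a), applied to $\mu$, gives $u\in B(\mu)$. If $u=a$, then $a\in B(\mu)$. If $u=b$, then $I_\mu\subseteq I_\lambda$, and so $a\in X(\mu)$. Since $a\in R\setminus\{c,q\}$, both conclusions contradict condition~(iii) for $\mu$.
\end{proof}

\begin{prop}\label{prop:direction}
Let $\lambda$ and $\mu$ be selected lenses.
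\begin{enumerate}
\item[(a)] If $a=c$ and $I_\mu$ is to the left of $I_\lambda$, then they form a good pair and $\mu$ rises through $\lambda$.
\item[(b)] Suppose that they form a good pair and $a\prec c\prec p$. If $\sigma_\lambda(c)=+1$, then $\mu$ rises through $\lambda$. If $\sigma_\lambda(c)=-1$, then $\lambda$ rises through $\mu$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) The heads are different. The function $\phi_\lambda-\phi_\mu$ is positive on $I_\mu$, negative on $I_\lambda$ and zero elsewhere, so it does not alternate. By~\eqref{eq:top}, choose $y\in I_\mu$ with $q(y)<a(y)=\phi_\lambda(y)$ and $z\in I_\lambda$ with $p(z)<a(z)=\phi_\mu(z)$. Then $y<z$.

(b) We have $q\notin\{a,p\}$ and $p\notin\{c,q\}$. By~\eqref{eq:through} there are points $y$ and $z$, in some order, at which the inequalities~\eqref{eq:rise} hold. Since $\phi_\mu\le c$, we have $z\in U_\lambda(c)$. Choose $x\in D_\lambda(c)$.

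The function $\phi_\mu-\phi_\lambda$ is positive at $0$, $z$ and $1$, and negative at $x$ and $y$. It does not alternate, so $x$ and $y$ lie on the same side of $z$. Hence $y<z$ if $\sigma_\lambda(c)=+1$, and $z<y$ if $\sigma_\lambda(c)=-1$. These are the two assertions.
\end{proof}

Next we show that passing upwards is transitive.

\begin{prop}\label{prop:transitive}
Suppose that $\lambda$ and $\mu$ form a good pair and that $\mu$ rises through $\lambda$. Let $v\in R$ satisfy $a,c\prec v\preceq p,q$. If $\sigma_\mu(v)\ge0$, then $\sigma_\lambda(v)=+1$.
\end{prop}

\begin{proof}
Take $y<z$ as in~\eqref{eq:rise}. We omit $v$ from the notation for the sets $D$ and $U$. If $v=q$, then $y\in D_\lambda$ and $z\in U_\lambda$, so $\sigma_\lambda(v)=+1$. If $v=p$, then $y\in U_\mu$ and $z\in D_\mu$, so $\sigma_\mu(v)=-1$, which is excluded.

Let $v\prec p,q$, and suppose for a contradiction that $\sigma_\mu(v)=+1$ and $\sigma_\lambda(v)=-1$. Then $D_\mu$ is to the left of $U_\mu$, and $U_\lambda$ is to the left of $D_\lambda$. By~\eqref{eq:rise},
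\[
y\in U_\mu\cup D_\lambda,\qquad z\in U_\lambda\cup D_\mu.
\]
As $y<z$, we cannot have $y\in U_\mu$ and $z\in D_\mu$, nor $y\in D_\lambda$ and $z\in U_\lambda$. Two cases remain.

\emph{Case 1: $y\in D_\lambda$ and $z\in D_\mu$.} The set $U_\lambda$ is to the left of $y$, and $U_\mu$ is to the right of $z$. Choose $s\in U_\lambda$ and $t\in U_\mu$. Then $s\notin U_\mu$ and $t\notin U_\lambda$, so $p<v\le q$ at $s$ and $q<v\le p$ at $t$. Together with~\eqref{eq:rise}, this shows that $p-q$ has signs $-,+,-,+$ at $s<y<z<t$. But $p$ and $q$ cross only twice.

\emph{Case 2: $y\in U_\mu$ and $z\in U_\lambda$.} The set $D_\mu$ is to the left of $y$, and $D_\lambda$ is to the right of $z$. Choose $s\in D_\mu$ and $t\in D_\lambda$. Then $s\notin D_\lambda$ and $t\notin D_\mu$, so $\phi_\lambda\le v<\phi_\mu$ at $s$ and $\phi_\mu\le v<\phi_\lambda$ at $t$. Together with~\eqref{eq:rise}, this shows that $\phi_\lambda-\phi_\mu$ has signs $-,+,-,+$ at $s<y<z<t$. But the floors are compatible.
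\end{proof}

\subsection{Counting the selected lenses}

\begin{proof}[Proof of Proposition~\ref{prop:count}]
For each $a\in R$, list the selected lenses with base $a$ from left to right. Split the list into \emph{blocks} of twelve consecutive lenses, leaving at most eleven over.

Consider a block with base $a$, and let $p^*$ be the $\prec$-least of its twelve heads. For $v\in R$ with $a\prec v\preceq p^*$, the sign of $v$ is defined with respect to all twelve lenses. At $v=p^*$ exactly one of these signs is zero. Hence there is a $\prec$-least such $v$ for which the twelve signs are not all equal. We call it the \emph{apex} of the block.

At most one sign of the apex is zero, so at least six have the same value $\varepsilon\in\{+1,-1\}$. Choose such an $\varepsilon$ and call it the \emph{sign of the block}. We claim that no two blocks have the same apex and the same sign. There are then at most $2|R|$ blocks, and at most $24|R|+11|R|$ selected lenses, as required.

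Suppose that two blocks have the same apex $v$ and the same sign. The reflection $x\mapsto1-x$ preserves $\prec$ and reverses all signs, so we may assume that this sign is $+1$. Both bases precede $v$, and no head in either block precedes $v$. We can name the blocks $\K$ and $\LL$ so that
\begin{equation}\label{eq:blocks}
\mu\text{ rises through }\lambda\text{ whenever }\mu\in\K\text{ and }\lambda\in\LL\text{ form a good pair.}
\end{equation}
Indeed, if the bases coincide, let $\K$ be the block on the left and use Proposition~\ref{prop:direction}(a). Otherwise call the bases $a\prec c$. Since $a\prec c\prec v$, the minimality of the apex shows that $c$ has the same nonzero sign with respect to all lenses of the block with base $a$. Now Proposition~\ref{prop:direction}(b) gives~\eqref{eq:blocks}, with this block as $\LL$ if that sign is $+1$, and as $\K$ if it is $-1$.

The signs of $v$ with respect to $\LL$ are not all equal, so some $\lambda\in\LL$ has $\sigma_\lambda(v)\le0$. At least six lenses $\mu\in\K$ have $\sigma_\mu(v)=+1$. One of them forms a good pair with $\lambda$, by Proposition~\ref{prop:direction}(a) if the bases coincide and by Proposition~\ref{prop:good} if they do not. By~\eqref{eq:blocks} and Proposition~\ref{prop:transitive} we get $\sigma_\lambda(v)=+1$, a contradiction.
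\end{proof}

This proves Theorem~\ref{thm:system}, and with it the upper bound of Theorem~\ref{thm:main}.

\subsection{The lower bound}

Let $h=\lfloor\log(k+2)\rfloor$, so that $2\le2^h\le n$. Choose pairwise disjoint closed intervals $J_j=[\theta_j-\omega,\theta_j+\omega]\subset(0,\pi)$ for $j=1,\dots,h$, and put
\[
g_j(\theta)=\cos\omega-\cos(\theta-\theta_j).
\]
On $\mathbb R/2\pi\mathbb Z$ this function has two simple zeros, at the ends of $J_j$. For an integer $i$ with $0\le i\le\lfloor n/2^h\rfloor$, a set $S\subseteq\{1,\dots,h\}$ and a large number $M$, let
\[
f_{i,S}(\theta)=iM^{h+1}\sin\theta+\sum_{j\in S}M^jg_j(\theta).
\]
Keep $n$ of these functions, including all those with $i<\lfloor n/2^h\rfloor$.

Divide the difference of two such functions by the coefficient of its highest-order term. As $M\to\infty$, the result tends in the $C^1$ norm to $\sin\theta$ or to one of the $g_j$. So for large $M$ any two graphs cross exactly twice, transversally.

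For $j\notin S$, the functions $f_{i,S}$ and $f_{i,S\cup\{j\}}$ bound a lens over $J_j$. Each function is in at most one such lens for each $j$, so these lenses do not overlap. A function with a different first index misses the lens, because $\sin\theta$ is bounded away from zero on $J_j$. Hence the depth is at most $2^h-2\le k$. The number of lenses is at least
\[
\lfloor n/2^h\rfloor\cdot h2^{h-1}\ \ge\ nh/4.
\]

Each function has the form $f=t+x\cos\theta+y\sin\theta$. The circle with center $(\varepsilon x,\varepsilon y)$ and radius $1+\varepsilon t$ has polar equation $r=1+\varepsilon f(\theta)+O(\varepsilon^2)$, with the error measured in the $C^1$ norm. For small $\varepsilon$ these circles therefore have all the properties above, and a small generic perturbation makes their arrangement simple. The proof of Theorem~\ref{thm:main} is complete.

\subsection{Cuts and incidences}

\begin{proof}[Proof of Corollary~\ref{cor:cut}]
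First, the bound $O(n\log n)$ on non-overlapping lenses does not need simplicity. Each lens has two arcs, and each of their four ends abuts at most one other lens arc on the same curve. So we can keep a fifth of the lenses whose closed arcs are disjoint on every curve. In a small disk around each multiple point, replace the curves by pairwise crossing chords in general position. The arrangement becomes simple, and the kept lenses still do not overlap.

Cut each pseudocircle once, inside an edge, and lay the resulting arcs side by side on a line. The edge set of each uncut lens is now a union of two intervals of consecutive edges. By a theorem of Alon~\cite{A98}, a finite family of unions of two intervals with no $\nu+1$ pairwise disjoint members can be pierced by $8\nu$ points. So $O(n\log n)$ further cuts destroy all lenses, and no two of the resulting arcs meet twice. Conversely, non-overlapping lenses need separate cuts, so Theorem~\ref{thm:main} with $k=n-2$ shows tightness.

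For incidences we follow Sz\'ekely~\cite{S97}. Discard the curves that contain at most two of the points. Along each remaining curve, join consecutive points by edges. Parallel edges lie on different curves, and any two of them bound a lens. Pairing them up gives non-overlapping lenses, so the graph becomes simple after $O(n\log n)$ edges are deleted. The drawing has fewer than $n^2$ crossings. By the crossing lemma, a simple graph on $m$ vertices with such a drawing has $O(m+m^{2/3}n^{2/3})$ edges.
\end{proof}

\section{Proof of Theorem~\ref{thm:surface}}\label{sec:surface}

\subsection{Many digons on the torus}

Take $\lfloor n/2\rfloor$ points and $\lceil n/2\rceil$ lines with $\Omega(n^{4/3})$ incidences, as in Erd\H{o}s's example for the Szemer\'edi--Trotter theorem~\cite{ST83}. After a projective transformation, no line is vertical, no two lines are parallel, and the points have distinct $x$-coordinates. After a further scaling and translation, the points and all crossings of the lines lie in $(\frac14,\frac34)\times(0,1)$, and every line stays in $0<y<1$ for $0\le x\le1$.

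We work on the torus $\mathbb R^2/(2\mathbb Z)^2$. Choose $\delta>0$ much smaller than the distance from any point to a line not containing it, to the lines $y=0$ and $y=1$, and to the vertical through another point. Then choose $\varepsilon>0$ much smaller than $\delta$.

Move each line downwards, in its normal direction, by slightly less than $\varepsilon$. Take its part over $[0,1]$ together with the mirror image of that part in $x=1$. This is a closed curve on the torus, and any two of these curves cross exactly twice.

For each point $p$, take the vertical segment that starts at $p$, runs upwards around the torus, and stops at distance $\delta$ below $p$. Let $\gamma_p$ be the boundary of its $\varepsilon$-neighborhood. A line that passed above or below $p$ crosses $\gamma_p$ exactly twice, once on each long side. A line that passed through $p$ now cuts a small cap off the semicircle around $p$, and otherwise misses $\gamma_p$. Different lines through $p$ have different slopes, so their caps are disjoint digons. Thus every incidence gives a digon.

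The curves $\gamma_p$ are still pairwise disjoint. In the band $1\le y\le2$, which contains no line, move the left side of each $\gamma_p$ to the left and its right side to the right, both by $\min(y-1,2-y)$. If $p$ is to the left of $q$, then the right side of $\gamma_p$ now crosses the left side of $\gamma_q$ exactly twice. There are no other new intersections: left sides are translates of each other, so are right sides, and all of them stay within an interval of $x$-values of length less than $2$.

A small perturbation makes the arrangement simple and keeps the digons. For $g>1$, add handles inside a face that is not one of these digons. Hence $D_g(n)=\Omega(n^{4/3})$.

\subsection{The upper bound}

Let $G$ be the union of the curves. Replacing the faces by disks, one for each boundary walk, neither increases the genus nor destroys a digon. So we may assume that all faces are disks. The cycles of $G$ then generate the first homology of the surface with coefficients in $\mathbb Z_2$.

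Fix one curve $c$. Wherever a closed walk in $G$ switches from a curve $a$ to a curve $b$, join the switching point to $c$ along $a$ and along $b$. This writes the walk as a sum of closed walks, each contained in the union of $c$ and at most two other curves. Hence the union of some $4g+1$ or fewer curves, including $c$, carries all the homology. This union is connected, so its faces are disks; otherwise a neighborhood of it would have smaller genus than the surface.

The chosen curves support $O(gn)$ digons and cut the other curves into $O(gn)$ arcs. Consider one of the disk faces, containing $N$ arcs. Two of these arcs cross once if their ends alternate on the boundary, and zero or two times otherwise. Glue a second disk along the boundary and close each arc by a straight chord in it. We obtain $N$ closed curves on the sphere, any two of which are disjoint or cross exactly twice.

Janzer, Janzer, Methuku and Tardos~\cite{JJMT} proved that such curves can be cut into $O(N^{3/2})$ pseudosegments. Every digon needs a cut, and a cut serves at most two digons. Summing over the faces gives $O((gn)^{3/2})$ digons. \qed

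\section{Concluding remarks}\label{sec:remarks}

Theorem~\ref{thm:main} is tight only up to a constant factor, and we have not tried to optimize $C$. When $n$ is a power of two, our construction gives $\frac12n\log n$ non-overlapping lenses.

The cutting bounds for general circles in~\cite{ANPPSS04,CZ26} use a bichromatic version of the $O(n^{4/3})$ estimate, in which only curves of different colors are required to cross. Our proof does not cover this case, because a head may have the same color as a base that it needs to cross.

\begin{problem}
Suppose that $n$ pseudocircles are colored red and blue, and that every red one crosses every blue one. Is the number of non-overlapping red--blue lenses $O(n\log n)$?
\end{problem}

Theorem~\ref{thm:surface} does not determine the exponent on surfaces of positive genus. Also, half of the curves in the construction are non-contractible.

\begin{problem}
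Is $D_g(n)=\Theta(n^{4/3})$ for every fixed $g\ge1$? Is the number of digons linear in $n$ if all the curves are contractible?
\end{problem}

\end{document}
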